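\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathcal E}
\def\cL{\mathcal L}

\title[Damped waves on higher-dimensional tori]{Damped waves on higher-dimensional tori: a dimension-free decay rate and failure of the strip rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the damped wave equation on $\T^d$ with a damping comparable to the $\beta$-th power of a Lipschitz function. With no assumption on the shape of the damped region, we prove stability at rate $t^{-1+\frac{2}{\beta+4}+\epsilon}$ in every dimension. This answers a question of Anantharaman and L\'eautaud. For a strip the optimal rate is known to be $t^{-1+\frac1{\beta+3}}$, and the other shapes treated so far on $\T^2$ do at least as well. We show that in every dimension $d\geq3$, and for every $\beta>0$, there is a damping of order $\beta$ whose decay is slower than that of the strip by a power of $t$. No finite amount of regularity therefore restores the strip rate. The upper bound comes from a wave packet decomposition. The example comes from quasimodes in which a small oscillating wave cancels the main wave on the damped region, and is itself confined by damping placed along its nodal set.
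\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\T^d=\R^d/(2\pi\Z)^d$ and $0\le a\in L^\infty(\T^d)$. The solutions of
\begin{equation}\label{DW}
\partial_t^2u-\Delta u+a(z)\partial_tu=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
have a non-increasing energy $E[u](t)=\frac12\|\nabla u(t)\|_{L^2}^2+\frac12\|\partial_tu(t)\|_{L^2}^2$. For continuous $a$, the energy decays exponentially when every geodesic meets $\{a>0\}$, see \cite{RT,BLR}. Without this condition one looks for polynomial rates for smoother data, following Liu--Rao \cite{LR} and Burq--Hitrik \cite{BH}. Anantharaman and L\'eautaud \cite{AL} showed that the rate $t^{-1/2}$ holds as soon as $a$ is bounded below on a ball, and that $t^{-1}$ cannot be improved if a geodesic misses $\supp a$. On $\T^2$, Deng \cite{De} recently replaced $O(t^{-1/2})$ by $o(t^{-1/2})$.

Between these bounds, the rate depends on how $a$ vanishes. The model case is a strip, $a=(|x|-\sigma)_+^\beta$, where the optimal rate is
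\begin{equation}\label{strip}
t^{-1+\frac1{\beta+3}}.
\end{equation}
This is due to Nonnenmacher (appendix of \cite{AL}) and Stahn \cite{St} for $\beta=0$, and to Kleinhenz \cite{Kl1} and Datchev--Kleinhenz \cite{DK} in general. We call \eqref{strip} the \emph{strip rate of order $\beta$}. Sun \cite{Su} discovered that the shape of the damped region matters too: on $\T^2$, a positively curved boundary raises $\beta$ to $\beta+\frac12$. Polygons, superellipses and more general boundaries were then treated in \cite{Kl2,DKP,AK}. In all these cases the rate is at least that of the strip.

For arbitrary shapes in $\T^2$, under $|\nabla a|\le Ca^{1-1/\beta}$ and further regularity, the rate $t^{-1+\frac4{\beta+4}}$ was obtained in \cite{AL} for large $\beta$. With a condition on second derivatives, it was improved to $t^{-1+\frac1{\beta+2}}$ in \cite{Kl2}. These proofs use that $\T^2$ has finitely many trapped directions, each of which leads to a problem in one variable. Both facts fail for $d\geq3$, and \cite{AL} asks whether an analogue holds there. To our knowledge, the improvements of $t^{-1/2}$ available for $d\ge3$ require an invariant damping or a thin undamped set, as in \cite{BH,LL,BZ}.

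This article gives such an analogue in all dimensions. It also shows that a new phenomenon appears when $d\geq3$: the shape of the damped region can make the decay slower than for a strip, however large $\beta$ is.

\subsection{The main results}

\begin{definition}
Equation \eqref{DW} is \emph{stable at rate $t^{-\alpha}$} if
$E[u](t)^{1/2}\le Ct^{-\alpha}\|(u_0,u_1)\|_{H^2\times H^1}$ for all $t\ge1$ and all $(u_0,u_1)\in H^2\times H^1$.
\end{definition}

\begin{definition}
Let $\beta>0$. A measurable function $a$ belongs to $\mathcal V^\beta(\T^d)$ if there are $C\geq1$ and a Lipschitz function $\phi\geq0$, not identically zero, such that $C^{-1}\phi^\beta\le a\le C\phi^\beta$.
\end{definition}

No continuity of $a$ is required. The class contains the dampings comparable to $\dist(\cdot,\{a=0\})^\beta$. It contains those with $|\nabla a|\le Ca^{1-1/\beta}$, and hence the nonzero dampings in the classes $\mathcal D^{m,k,1/\beta}$, $k\geq1$, of \cite{Su}. For $\beta\le2$ it also contains every nonzero $a\geq0$ of class $C^\beta$. Indeed, such a function satisfies $a(z+h)\le2a(z)+C|h|^\beta$, and one can take $\phi(z)=\inf_{z'}\big(a(z')^{1/\beta}+|z-z'|\big)$.

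We write $z=(x,y,z_3,\dots,z_d)$. A \emph{slab} is a set $I\times\T^{d-1}$, where $I\subset\T$ is a nonempty open interval.

\begin{thm}\label{thm:upper}
Let $d\geq2$, $\beta>0$ and $a\in\mathcal V^\beta(\T^d)$.
\begin{itemize}
\item[(a)] Equation \eqref{DW} is stable at rate $t^{-1+\frac2{\beta+4}+\epsilon}$ for every $\epsilon>0$.
\item[(b)] If $a$ is bounded below by a positive constant on a slab, then \eqref{DW} is stable at rate $t^{-1+\frac1{\beta+2}}$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:lower}
Let $d\geq3$, $\beta>0$, and set
\[
\beta_*=\beta-\frac1{4\beta+5}.
\]
There is $a\in\mathcal V^\beta(\T^d)$, bounded below by a positive constant on a slab, such that \eqref{DW} is not stable at rate $t^{-1+\frac1{\beta_*+3}-\epsilon}$ for any $\epsilon>0$. In particular the strip rate of order $\beta$ fails. This damping depends only on $(x,y)$, is of class $C^r$ for every integer $r<\beta$, and satisfies
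\begin{equation}\label{DBC}
|\partial^\alpha a|\le C_\alpha\,a^{1-|\alpha|/\beta},\qquad|\alpha|<\beta.
\end{equation}
\end{thm}

\begin{rem}
If $|\nabla a|\le C_\epsilon a^{1-\epsilon}$ for every $\epsilon>0$, Theorem \ref{thm:upper}(a) gives every rate $t^{-1+\epsilon}$ in every dimension. This is the analogue asked for in \cite{AL}. For $d=2$, the loss $\frac2{\beta+4}$ is half that of \cite{AL}. It is larger than that of \cite{Kl2}, where $a\in W^{9,\infty}$ is assumed.
\end{rem}

\begin{rem}
We do not determine the optimal exponent for $d\geq3$. Among the dampings of $\mathcal V^\beta$ that are bounded below on a slab, the two theorems place the worst decay between the strip rates of orders $\beta-1$ and $\beta_*<\beta$. Without the slab, the order $\beta-1$ has to be replaced by $\frac\beta2-1$, with an arbitrarily small loss.
\end{rem}

\subsection{Resolvent estimates}
For $k>0$ let
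\[
P_k=-\Delta-k^2+ika:\ H^2(\T^d)\to L^2(\T^d).
\]
Norms without subscript are $L^2$ norms or the associated operator norms. We use two known results.

\begin{prop}[\cite{BT}, {\cite[Proposition 2.4]{AL}}]\label{prop:BT}
Suppose that $0\le a\in L^\infty(\T^d)$ is bounded below by a positive constant on a ball. Then $P_k$ is invertible for all $k>0$. For $\alpha>0$, equation \eqref{DW} is stable at rate $t^{-\alpha}$ if and only if $\|P_k^{-1}\|=O(k^{\frac1\alpha-1})$ as $k\to\infty$.
\end{prop}

\begin{prop}[\cite{Ko,AM}]\label{prop:obs}
For every nonempty open set $\omega\subset\T^d$ there is $C>0$ such that
$\|u\|^2\le C\int_0^1\|e^{-it\Delta}u\|^2_{L^2(\omega)}dt$ for all $u\in L^2(\T^d)$.
\end{prop}

By Proposition \ref{prop:BT}, Theorems \ref{thm:upper} and \ref{thm:lower} follow from the next statement.

\begin{thm}\label{thm:res}
Let $\beta>0$.
\begin{itemize}
\item[(a)] If $a\in\mathcal V^\beta(\T^d)$, then $\|P_k^{-1}\|\le Ck^{\frac2{\beta+2}}(\log k)^{\frac\beta{\beta+2}}$ for large $k$.
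\item[(b)] If moreover $a$ is bounded below on a slab, then $\|P_k^{-1}\|\le Ck^{\frac1{\beta+1}}$ for large $k$.
\item[(c)] If $d\geq3$, there are a damping with the properties listed in Theorem \ref{thm:lower} and a sequence $k_j\to\infty$ such that $\|P_{k_j}^{-1}\|\geq k_j^{\frac1{\beta_*+2}-o(1)}$.
\end{itemize}
\end{thm}

The proof is organized as follows.
\begin{itemize}
\item In Section \ref{sec:packets} we prove (a). We expand a quasimode in Gaussian wave packets, in the manner of \cite{CF}. Up to a time close to $k^{-2/(\beta+2)}$, each packet sees the damping as a scalar weight along its trajectory. No classification of trapped directions is needed.
\item In Section \ref{sec:slab} we prove (b). We use a Morawetz multiplier, as in \cite{DK}, with the derivative replaced by a truncated Hilbert transform.
\item In Section \ref{sec:quasi} we construct the quasimodes for (c). \emph{This is the main part of the article.}
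\item In Section \ref{sec:lower} we assemble the damping and prove (c).
\end{itemize}

Here is the idea of the construction. A wave that is slowly varying in $x$ must be bent to zero at the ends of its support. A strip does this in a thin boundary layer, and the cost of that layer gives \eqref{strip}. We spread the bending force over a thicker layer. The wave is not small there, so we add an auxiliary wave, oscillating rapidly in $x$, which cancels it on a lattice of small boxes. The damping is put on these boxes. The auxiliary wave is then brought to zero over a long distance by a weak force supported near its own nodal set. This last step resembles Bragg reflection and the resonant potentials of von Neumann and Wigner \cite{NW}. All this takes place in the variables $(x,y)$, at frequencies much smaller than $k$. The third variable carries the frequency $k$, and this is where $d\geq3$ is used.

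\section{Comparison with the free evolution}\label{sec:packets}

In this section and the next, $a\in\mathcal V^\beta$. After multiplying $\phi$ by a constant we assume that it is $1$-Lipschitz. Let $P_ku=f$ and put
\[
H=-\Delta-k^2,\qquad V=ka,\qquad\E=\int_{\T^d}V|u|^2 .
\]
Then $Hu=f-iVu$. Pairing with $u$ and taking imaginary parts gives
\begin{equation}\label{apriori}
\E\le\|f\|\,\|u\|.
\end{equation}
Define $T$ and $\ell$ by
\[
T^{-1}=k^{\frac2{\beta+2}}(128\log k)^{\frac\beta{\beta+2}},\qquad\ell^2=128\,T\log k,
\]
so that $k\ell^\beta=T^{-1}$.

\begin{prop}\label{prop:free}
For large $k$ and $0\le t\le T$,
\[
\|e^{itH}u-u\|^2\le CT\big(\E+T\|f\|^2+k^{-3}\|u\|^2\big).
\]
\end{prop}

We need an inequality in one variable.

\begin{lem}\label{lem:1D}
Let $0<t\le T$, $F\in C^1([0,t])$ and $0\le w\in L^\infty(0,t)$. Then
\[
|F(t)-F(0)|^2\le24\,\mathcal J,\qquad\mathcal J:=\int_0^t\Big(w|F|^2+\frac{|F'|^2}{w+T^{-1}}\Big)ds.
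\]
\end{lem}

\begin{proof}
If $\int_Jw\le1$ on an interval $J$, Cauchy--Schwarz gives $|F(s)-F(s')|^2\le2\mathcal J$ for $s,s'\in J$. This proves the lemma when $\int_0^tw\le1$. Otherwise choose $J=[0,t_1]$ with $\int_Jw=1$. Then
$|F(0)|^2\le2\int_Jw|F|^2+4\mathcal J\le6\mathcal J$. The same bound holds for $F(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Let $\gamma(z)=c_Te^{-|z|^2/4T}$ be normalized in $L^2(\R^d)$, and let $\gamma_s=e^{is\Delta}\gamma$. For $0\le s\le T$, the function $|\gamma_s|^2$ is a centered Gaussian density whose variance in each coordinate is $T+s^2/T\in[T,2T]$. For $(z,\zeta)\in\R^d\times\R^d$, the free wave packet is
\[
\Phi_{z,\zeta}(s,z'):=e^{-isH}\big(e^{i\zeta\cdot z'}\gamma(z'-z)\big)
=e^{is(k^2-|\zeta|^2)}e^{i\zeta\cdot z'}\gamma_s(z'-z-2s\zeta).
\]
For $v\in L^2(\T^d)$, viewed as a periodic function, set
\[
\mathcal T_sv(z,\zeta)=(2\pi)^{-d/2}\int_{\R^d}v(z')\overline{\Phi_{z,\zeta}(s,z')}\,dz'.
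\]
Then $\mathcal T_sv=\mathcal T_0(e^{isH}v)$ and $\partial_s\mathcal T_su=i\mathcal T_s(Hu)$. The modulus $|\mathcal T_sv|$ is periodic in $z$. Let $w\geq0$ be bounded and periodic. Changing $z$ into $z-2s\zeta$ and using Plancherel's theorem in $\zeta$, we get
\begin{equation}\label{planch}
\int_{\T^d\times\R^d}w(z+2s\zeta)\,|\mathcal T_sv|^2\,dz\,d\zeta=\int_{\T^d}\big(w*|\gamma_s|^2\big)|v|^2.
\end{equation}

Put $b=k\phi^\beta\mathbf 1_{\{\phi\geq\ell\}}$. We claim that, for $0\le s\le T$,
\begin{equation}\label{weights}
b*|\gamma_s|^2\le C(V+k^{-3}),\qquad(b+T^{-1})^{-1}*|\gamma_s|^2\le C(V+T^{-1})^{-1}.
\end{equation}
If $\phi(z)\geq\ell/2$, the first bound follows from $b(z+h)\le k(\phi(z)+|h|)^\beta$ and $T\le\ell^2$. If $\phi(z)<\ell/2$, then $b(z+h)=0$ for $|h|\le\ell/2$, and the Gaussian tail gives $Cke^{-\ell^2/32T}=Ck^{-3}$. For the second bound, both $b+T^{-1}$ and $V+T^{-1}$ are comparable to $k(\phi+\ell)^\beta$, and
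\[
\phi(z)+\ell\le(\phi(z+h)+\ell)(1+|h|/\ell).
\]

For each $(z,\zeta)$ apply Lemma \ref{lem:1D} with $F(s)=\mathcal T_su(z,\zeta)$ and $w(s)=b(z+2s\zeta)$. Integrating in $(z,\zeta)$ and using \eqref{planch} and \eqref{weights}, we obtain
\[
\|e^{itH}u-u\|^2\le CT\int_{\T^d}\Big((V+k^{-3})|u|^2+\frac{|f|^2+V^2|u|^2}{V+T^{-1}}\Big).
\]
This is the stated estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}(a)]
Divide $[0,1]$ into $O(T^{-1})$ intervals of length at most $T$. Unitarity and the triangle inequality give
\[
\sup_{0\le t\le1}\|e^{itH}u-u\|^2\le C\big(T^{-1}\E+\|f\|^2+k^{-1}\|u\|^2\big).
\]
There is a ball $\omega$ on which $a\geq c>0$, so $\|u\|^2_{L^2(\omega)}\le C\E/k$. By Proposition \ref{prop:obs} and \eqref{apriori}, for large $k$,
\[
\|u\|^2\le C\big(T^{-1}\|f\|\,\|u\|+\|f\|^2\big).
\]
Hence $\|u\|\le CT^{-1}\|f\|$.
\end{proof}

\section{Dampings which are positive on a slab}\label{sec:slab}

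\begin{proof}[Proof of Theorem \ref{thm:res}(b)]
Suppose that $a\geq c>0$ on $\Sigma=I\times\T^{d-1}$, so that $k\|u\|^2_{L^2(\Sigma)}\le C\E$. Let $\rho=k^{-1/(\beta+1)}$, and let $M$ act in the variable $x$ by
\[
Mu(x)=\frac1\rho\int_0^\rho\frac{u(x+h)-u(x-h)}{2h}\,dh.
\]
Its symbol is $i\rho^{-1}\mathrm{Si}(\rho n)$, $n\in\Z$, where $\mathrm{Si}(s)=\int_0^s\frac{\sin\sigma}\sigma d\sigma$ has the sign of $s$ and $|\mathrm{Si}(s)|\asymp\min(|s|,1)$. Thus $M$ is skew-adjoint, commutes with $H$, has norm $O(\rho^{-1})$, and enlarges supports by at most $\rho$. The form
\[
\mathcal Q=-\langle\partial_xMu,u\rangle
\]
has symbol comparable to $\min(n^2,|n|/\rho)$. It therefore controls $\|Mu\|^2$ and the nonzero Fourier modes of $u$ in $x$. Estimating the zero mode on $\Sigma$, we find
\begin{equation}\label{coerc}
\|u\|^2+\|Mu\|^2\le C(\mathcal Q+\E).
\end{equation}

Choose real functions $\psi\in C_c^\infty(I)$ and $X\in C^\infty(\T)$ with $X'=1-\psi$. The operators $A=XM+MX$ and $S=\psi\partial_x+\partial_x\psi$ are skew-adjoint, and $[H,X]=-2\partial_x+S$. Consequently
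\begin{equation}\label{moraw}
2\Re\langle Hu,Au\rangle=\langle[H,A]u,u\rangle=4\mathcal Q-2\Re\langle Mu,Su\rangle .
\end{equation}
Pair the equation with $\tilde\psi^2u$, where $\tilde\psi\in C_c^\infty(I)$ equals $1$ near $\supp\psi$, and take real parts. This gives
$\|Su\|\le C(k\|u\|_{L^2(\Sigma)}+k^{-1}\|f\|)$. On $\supp\psi$, the function $Mu$ depends only on $u|_\Sigma$ when $k$ is large. Hence
\[
|\langle Mu,Su\rangle|\le C\rho^{-1}\|u\|_{L^2(\Sigma)}\|Su\|\le C(\rho^{-1}\E+\|f\|^2).
\]

Write $V=V_1+V_2$ with $V_1=V\mathbf 1_{\{\phi\geq4\rho\}}$. Cut each line in the direction $x$ into intervals of length between $\rho/2$ and $\rho$. If such an interval meets $\{\phi\geq4\rho\}$, then $V$ is comparable to a constant on its $\rho$-neighborhood. It follows that $\|V_1^{1/2}Au\|\le C\rho^{-1}\E^{1/2}$, and so $|\langle V_1u,Au\rangle|\le C\rho^{-1}\E$. On the other hand $V_2\le Ck\rho^\beta=C\rho^{-1}$, so $\|V_2u\|^2\le C\rho^{-1}\E$. Since $[M,X]$ is uniformly bounded, $\|Au\|\le C(\|Mu\|+\|u\|)$. Inserting $Hu=f-iV_1u-iV_2u$ in \eqref{moraw}, we get
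\[
\mathcal Q\le C(\rho^{-1}\E+\|f\|^2)+C(\rho^{-1}\E+\|f\|^2)^{1/2}(\|Mu\|+\|u\|).
\]
With \eqref{coerc} this yields $\|u\|^2\le C(\rho^{-1}\E+\|f\|^2)$. By \eqref{apriori}, $\|u\|\le C\rho^{-1}\|f\|$.
\end{proof}

\section{Construction of the quasimodes}\label{sec:quasi}

\subsection{Parameters and statement}
Fix $\beta>0$, $0<\tau<\pi/7$, and $\eta>0$ small in terms of $\beta$. For a large integer $\nu$ put
\begin{equation}\label{param}
q=\lceil\nu^{4\beta+2}\rceil,\qquad\xi=2\nu^3q,\qquad\lambda=\nu^2\xi,\qquad m=\frac\nu\xi,\qquad\varrho=\nu^{-\eta}.
\end{equation}
Thus $\xi\asymp\nu^{4\beta+5}$, $\xi\geq\nu^5$ and $2\lambda q=\xi^2/\nu$. Here $\xi$ will be the frequency in $x$ of the auxiliary wave, and $m$ the scale of the layer.

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\beta,\tau,\eta$, but not on $\nu$. We write $A\lessapprox B$ if $A\lesssim\nu^{C\eta}B$, where $C$ depends only on $\beta$. Set
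\[
d_1=\frac\varrho\xi,\qquad d_2=\frac1{\xi\nu^4},\qquad\kappa_1=\frac{\xi^2}\nu,\qquad\kappa_2=\xi\nu^4 .
\]

\begin{prop}\label{prop:block}
For all large $\nu$ there are $\mu_0\asymp1$, a real function $u\in H^2(\T^2)$ with $\|u\|\asymp1$, and compact sets $K_1,K_2\subset\T^2$ with the following properties. The $d_i$-neighborhoods $\Omega_i$ of $K_i$ are disjoint. These neighborhoods and $\supp u$ lie in $\{|x|<7\tau\}$. Moreover
\[
(\Delta+\lambda^2+\mu_0)u=g_1+g_2+f,\qquad\supp g_i\subset K_i,
\]
and
\begin{equation}\label{blockest}
\|f\|\lesssim\xi^{-1},\qquad\kappa_i^{-1}\|g_i\|^2+\kappa_i\|u\|^2_{L^2(\Omega_i)}\lessapprox\xi^{-1}\quad(i=1,2).
\end{equation}
\end{prop}

We work on $\R_x\times\T_y$. All functions and sets are even in $x$, and we describe them for $x\geq0$. A point $x_0\in[\tau,2\tau]$ will be chosen in Lemma \ref{lem:aux}, and the estimates that precede this choice are uniform in $x_0$. Put
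\[
\mu_0=\Big(\frac\pi{2x_0}\Big)^2,\qquad\cL=\partial_x^2+\partial_y^2+\lambda^2+\mu_0,\qquad s=qy.
\]
For $n\in\Z$,
\begin{equation}\label{modes}
\cL\big(e^{i\lambda y}e^{-ins}v(x)\big)=e^{i\lambda y}e^{-ins}(v''+\mu_nv),\qquad
\mu_n=\mu_0+\frac{\xi^2n}\nu\Big(1-\frac n{4\nu^5}\Big).
\end{equation}
We write $\xi_n=|\mu_n|^{1/2}$.

\subsection{The force in the layer}
Fix an even function $0\le\theta\in C_c^\infty(-1,1)$ with integral $1$. Let $M=\lfloor\varrho\nu\rfloor$ and $\ell_0=(2M+1)\pi/\xi\asymp\varrho m$. The \emph{layer} is the interval $|x-x_0|\le\ell_0$. Define
\[
F(x)=\frac1{2M+1}\sum_{|j|\le M}\frac\xi\varrho\,\theta\Big(\frac{\xi(x-x_0)-2\pi j}\varrho\Big),\qquad x\geq0.
\]
The layer consists of $2M+1$ cells of length $2\pi/\xi$, and $F$ has the same mass in each. Therefore
\begin{equation}\label{FQ}
F=\frac1{2\ell_0}\mathbf 1_{\{|x-x_0|\le\ell_0\}}+Q',\qquad\|Q\|_{L^1}\lesssim\xi^{-1},
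\end{equation}
with $Q$ supported in the layer.

Let $\theta_\varrho$ be the $2\pi$-periodization of $\frac{2\pi}\varrho\theta(\cdot/\varrho)$, and set $\Theta(s)=\theta_\varrho(s)\theta_\varrho(\nu s)$. Expanding both factors in Fourier series, we have, uniformly in $s$,
\[
\Theta=\Theta^\flat+O(\nu^{-\infty}),\qquad\Theta^\flat(s)=\sum_{n\in\mathcal N}\Theta_ne^{-ins},\qquad
\mathcal N=\{j\nu+l:\ |j|,|l|\le\varrho^{-2}\}.
\]
The coefficients $\Theta_{j\nu+l}=\hat\theta(\varrho j)\hat\theta(\varrho l)$ are real and bounded by $1$, and $\Theta_0=1$. Note that $\#\mathcal N\lessapprox1$, and that $|\mu_n|\asymp|n|\xi^2/\nu$ for $n\in\mathcal N\setminus\{0\}$. We take
\[
g_1=F(x)\Theta(s)\cos\lambda y,\qquad K_1=\supp(F\Theta).
\]
Since $|g_1|\lessapprox m^{-1}$ and the layer has length $O(m)$,
\begin{equation}\label{g1}
\|g_1\|^2\lessapprox m^{-1},\qquad|\Omega_1|\lesssim m.
\end{equation}
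Introduce the variables
\[
X=\frac{x-x_0}m,\qquad\Xi=\xi(x-x_0),\qquad Y=\nu s.
\]
The set $\Omega_1$ lies over the layer. Since $\nu q\le\xi$, we have on $\Omega_1$
\begin{equation}\label{window}
|X|\lesssim\varrho,\qquad\dist(\Xi,2\pi\Z),\ \dist(Y,2\pi\Z),\ \dist(s,2\pi\Z)\le2\varrho .
\end{equation}

\begin{lem}\label{lem:layer}
For $n\in\mathcal N$ there are real even solutions of $W_n''+\mu_nW_n=\Theta_nF$ on $\R$ with the following properties.
\begin{itemize}
\item[(i)] $\|W_0\|\asymp1$ and $W_0=0$ for $x\geq x_0+\ell_0$. In the layer,
\[
W_0=\mathcal P(X)+O(\xi^{-1}),\qquad\mathcal P(X):=\frac{(mX-\ell_0)^2}{4\ell_0}.
\]
\item[(ii)] $\|W_n\|_{L^\infty}\lesssim(\varrho\xi)^{-1}$ for $n\ne0$. If $n<0$, then $W_n$ and $W_n'$ are $O(\nu^{-\infty})$ for $x\geq3\tau$.
\end{itemize}
\end{lem}

\begin{proof}
For $x\geq0$ let
\[
W_0(x)=\int_x^\infty\frac{\sin\big(\sqrt{\mu_0}(x'-x)\big)}{\sqrt{\mu_0}}F(x')\,dx'.
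\]
The function $F$ is symmetric about $x_0$, and $\sqrt{\mu_0}\,x_0=\pi/2$. Hence on $[0,x_0-\ell_0]$ we have $W_0=c\,\mu_0^{-1/2}\cos(\sqrt{\mu_0}\,x)$ with $c=1+O(m^2)$, and the even extension is smooth. In the layer, replacing the kernel by $x'-x$ makes an error $O(m^3)=O(\xi^{-1})$. Then \eqref{FQ} gives (i).

For $n\neq0$ let $W_n=\Theta_nG_n*F$, where
\[
G_n(x)=\frac{\sin(\xi_n|x|)}{2\xi_n}\quad(n>0),\qquad G_n(x)=-\frac{e^{-\xi_n|x|}}{2\xi_n}\quad(n<0).
\]
The integral of $G_n$ over any interval is $O(\xi_n^{-2})$, and $|G_n'|\le\frac12$. By \eqref{FQ},
\[
|W_n|\lesssim\frac1{\ell_0\xi_n^2}+\frac1\xi\lesssim\frac\nu{\varrho m\xi^2}+\frac1\xi\lesssim\frac1{\varrho\xi}.
\]
The last assertion follows from $\xi_n\gtrsim\xi\nu^{-1/2}$.
\end{proof}

\subsection{The auxiliary wave}
In the layer, $W_0$ reaches the size $\varrho m$, which is much larger than $\xi^{-1}$. We cancel it on $\Omega_1$ by a solution of the homogeneous equation. Fix an integer $N\geq\max(3,1/\eta)$, so that $\varrho^N\le\nu^{-1}$. We use the indices
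\[
n(j,l)=j^2\nu+l,\qquad1\le j\le2N+1,\quad1\le l\le2N.
\]
For large $\nu$ they are distinct and belong to $\mathcal N$.

\begin{lem}\label{lem:aux}
For large $\nu$ there are $x_0\in[\tau,2\tau]$ and real numbers $A_{jl}$, with $\max_l|A_{jl}|\asymp m/\varrho$ for each $j$, such that
\[
w(x,y):=\sum_{j,l}A_{jl}\cos(\xi_{n(j,l)}x)\,e^{-in(j,l)s}
\]
satisfies $w=-\mathcal P(X)+O\big((\varrho\xi)^{-1}\big)$ on $\Omega_1$.
\end{lem}

\begin{proof}
Let $\xi_{jl}=(\mu_{n(j,l)}-\mu_0)^{1/2}$. This number does not depend on $x_0$, and by \eqref{modes}
\[
\xi_{n(j,l)}=\xi_{jl}+O(\xi^{-1}),\qquad\xi_{jl}=\xi\Big(j+\frac l{2j\nu}+O(\nu^{-2})\Big).
\]
Put $\vartheta_{jl}=\xi_{jl}x_0$. For $|X|\le1$ we obtain
\begin{equation}\label{local}
2\cos(\xi_{n(j,l)}x)e^{-in(j,l)s}=\sum_\pm e^{\pm i\vartheta_{jl}}\,e^{i(\pm j\Xi-j^2Y)}\,e^{il(\pm\frac X{2j}-s)}+O(\nu^{-1}).
\end{equation}

\emph{Choice of $x_0$.} For each $j$, let $D_j(x_0)$ be the determinant of the $2N\times2N$ matrix with rows
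\[
\big(e^{\pm i\vartheta_{jl}}l^p\big)_{1\le l\le2N},\qquad0\le p<N.
\]
Expand along the $N$ rows with the plus sign. This writes $D_j$ as a sum over subsets $S\subset\{1,\dots,2N\}$ with $N$ elements. The term of $S$ is a nonzero constant, a product of two Vandermonde determinants up to sign, times
\[
\exp\Big(ix_0\Big(\sum_{l\in S}\xi_{jl}-\sum_{l\notin S}\xi_{jl}\Big)\Big).
\]
The frequency for $S=\{N+1,\dots,2N\}$ exceeds all the others by at least $c\xi/\nu$. So $\prod_jD_j$ is an exponential sum with a bounded number of bounded coefficients. Its largest frequency $\Lambda$ is separated from the others by $c\xi/\nu$, and the corresponding coefficient $c_0\ne0$ does not depend on $\nu$. The mean of $e^{-i\Lambda x_0}\prod_jD_j(x_0)$ over $[\tau,2\tau]$ tends to $c_0$. We can thus choose $x_0$ with $|\prod_jD_j(x_0)|\geq|c_0|/2$. Then $|D_j(x_0)|\asymp1$ for every $j$.

\emph{Choice of the coefficients.} Let $c_j=(-1)^{j-1}\binom{2N+1}j$. These numbers satisfy
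\begin{equation}\label{lagr}
\sum_{j=1}^{2N+1}c_j\,\pi(j)=\pi(0)\quad\text{for every polynomial $\pi$ of degree at most $2N$.}
\end{equation}
For each $j$, consider the equations
\[
\sum_lA_{jl}e^{i\vartheta_{jl}}(il)^p=-c_j\,\partial_\sigma^p\big[\mathcal P(2j\sigma)\big]_{\sigma=0},\qquad0\le p<N,
\]
together with the equations obtained by conjugating their coefficients and right-hand sides. Since $|D_j(x_0)|\asymp1$, this system has a unique solution, which is real by uniqueness. The right-hand sides are $O(m/\varrho)$, and the one with $p=2$ has modulus $\asymp m/\varrho$. Hence $\max_l|A_{jl}|\asymp m/\varrho$. By Taylor's formula and conjugation, for real $\sigma$,
\[
\sum_lA_{jl}e^{\pm i\vartheta_{jl}}e^{il\sigma}=-c_j\mathcal P(\pm2j\sigma)+O(|\sigma|^Nm/\varrho).
\]

On $\Omega_1$ we reduce $\Xi$, $Y$ and $s$ modulo $2\pi$, so that they are $O(\varrho)$ by \eqref{window}. Then \eqref{local} gives
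\[
w=-\frac12\sum_\pm\sum_jc_j\,\mathcal P(X\mp2js)\,e^{i(\pm j\Xi-j^2Y)}+O\Big(\frac m{\varrho\nu}\Big).
\]
Replace the exponential by its Taylor polynomial of degree $N-1$. The error is again $O(m/(\varrho\nu))$. The factor multiplying $c_j$ is now a polynomial in $j$ of degree at most $2N$, whose value at $j=0$ is $\mathcal P(X)$. We conclude by \eqref{lagr} and $m/\nu=\xi^{-1}$.
\end{proof}

From now on $x_0$ is fixed. Put
\[
U=e^{i\lambda y}\Big(w+\sum_{n\in\mathcal N}W_n(x)e^{-ins}\Big).
\]
By \eqref{modes} and Lemmas \ref{lem:layer} and \ref{lem:aux},
\begin{equation}\label{U}
\cL U=e^{i\lambda y}F\Theta^\flat,\qquad|U-e^{i\lambda y}W_0|\lessapprox m,\qquad|U|\lessapprox\xi^{-1}\ \text{ on }\Omega_1.
\end{equation}

\subsection{Stopping the outer wave}
For $x\geq3\tau$, the function $U$ and its derivative in $x$ agree, up to $O(\nu^{-\infty})$, with those of a finite sum of plane waves
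\[
Z=\sum_pa_p\,e^{i\zeta_p\cdot(x,y)},\qquad p=(n,\pm),\quad0<n\in\mathcal N,\quad\zeta_p=(\pm\xi_n,\lambda-nq).
\]
The points $\zeta_p$ lie on the circle $|\zeta|^2=\lambda^2+\mu_0$. The profile in $x$ of each mode is real, so $|a_{(n,+)}|=|a_{(n,-)}|$. By Lemmas \ref{lem:layer}(ii) and \ref{lem:aux}, $|a_p|\lessapprox m$ for all $p$, and $|a_p|\gtrsim m$ for at least two values of $n$. Denote by $\zeta_{p,1}$ the first component of $\zeta_p$. From \eqref{modes} and $n\le2\nu\varrho^{-2}$,
\begin{equation}\label{sep}
\xi\nu^{-1/2}\lesssim|\zeta_{p,1}|\lesssim\xi/\varrho,\qquad|\zeta_p-\zeta_{p'}|\gtrsim\varrho/m\quad(p\ne p').
\end{equation}

Let $\chi(x)$ be smooth and even, with $\chi=1$ for $|x|\le4\tau$ and $\chi=0$ for $|x|\geq5\tau$. Cutting off $U$ creates the force $(2\chi'\partial_x+\chi'')Z$. We first convert it into a purely imaginary multiple of $Z$. As in Zygmund's $L^4$ estimate \cite{Zy}, we use that four points of a circle have only trivial additive relations.

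\begin{lem}\label{lem:four}
There are a smooth function $U_1$ and a smooth real function $\Gamma$, both supported in $\{4\tau\le x\le5\tau\}$, such that
\[
(2\chi'\partial_x+\chi'')Z+\cL U_1=i\Gamma Z+O(\xi^{-1}),\qquad|U_1|\lessapprox m\nu^{-3},\qquad|\Gamma|\lessapprox\xi.
\]
In the variable $y$, the function $\Gamma$ is a trigonometric polynomial of degree at most $2\nu q\varrho^{-2}$.
\end{lem}

\begin{proof}
Let $\mathsf A=\sum_p|a_p|^2$. Since two different values of $n$ have large amplitudes, $\mathsf A-2|a_p|^2\gtrsim m^2$ for every $p$. Define
\[
b_p=\frac{\zeta_{p,1}}{\mathsf A-2|a_p|^2},\qquad\widetilde Z=\sum_pb_pa_pe^{i\zeta_p\cdot(x,y)},\qquad R=\Re(\widetilde Z\overline Z).
\]
Then $|b_p|\lessapprox\xi/m^2$ and $|R|\lessapprox\xi$. By the symmetry between the two signs, $\sum_pb_p|a_p|^2=0$. We have
\[
2RZ=\widetilde Z|Z|^2+\overline{\widetilde Z}Z^2=\sum_{p_1,p_2,p_3}(b_{p_1}+b_{p_3})\,a_{p_1}a_{p_2}\overline{a_{p_3}}\;e^{i(\zeta_{p_1}+\zeta_{p_2}-\zeta_{p_3})\cdot(x,y)}.
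\]
Consider the terms with $p_3\in\{p_1,p_2\}$. Their total coefficient at the frequency $\zeta_p$ is
\[
a_p\Big(\sum_{p'}2b_{p'}|a_{p'}|^2+\sum_{p'}(b_p+b_{p'})|a_{p'}|^2-2b_p|a_p|^2\Big)=a_pb_p(\mathsf A-2|a_p|^2)=\zeta_{p,1}a_p.
\]
Thus $2iRZ=\partial_xZ+Z'$, where $Z'$ collects the terms with $p_3\notin\{p_1,p_2\}$. The sum of the moduli of the coefficients of $Z'$ is $\lessapprox\xi m$. With $\Gamma=4\chi'R$, it remains to solve
\begin{equation}\label{toSolve}
\cL U_1=2\chi'Z'-\chi''Z+O(\xi^{-1}).
\end{equation}

Let $\zeta=\zeta_{p_1}+\zeta_{p_2}-\zeta_{p_3}$ be a frequency of $Z'$. Then
\[
\sigma:=\lambda^2+\mu_0-|\zeta|^2=-2(\zeta_{p_1}-\zeta_{p_3})\cdot(\zeta_{p_2}-\zeta_{p_3}).
\]
All the $\zeta_p$ lie on an arc of angular length $O(\xi/(\varrho\lambda))=o(1)$. The two chords are therefore nearly parallel, and \eqref{sep} gives $|\sigma|\gtrsim\varrho^2m^{-2}$. For a function $B(x)$,
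\[
\cL\big(Be^{i\zeta\cdot(x,y)}\big)=e^{i\zeta\cdot(x,y)}(\sigma+\mathcal D)B,\qquad\mathcal D=2i\zeta_1\partial_x+\partial_x^2.
\]
Here $|\zeta_1/\sigma|\lessapprox\xi m^2=\nu^2/\xi\le\nu^{-3}$. For a large fixed $r_0$, the function
\[
B=\sigma^{-1}\sum_{r<r_0}(-\sigma^{-1}\mathcal D)^r\chi'
\]
satisfies $(\sigma+\mathcal D)B=\chi'+O(\xi^{-2})$ and $|B|\lessapprox m^2$. Summing over the terms of $Z'$ solves the first part of \eqref{toSolve}, with a contribution to $U_1$ of size $\lessapprox\xi m^3\le m\nu^{-3}$.

For the second part use $-\sum_p(2i\zeta_{p,1})^{-1}\chi'a_pe^{i\zeta_p\cdot(x,y)}$. By \eqref{sep}, this function and the error it leaves are both $\lessapprox m\nu^{1/2}/\xi$. That is smaller than $m\nu^{-3}$ and than $\xi^{-1}$ by a power of $\nu$.
\end{proof}

\subsection{Moving the force to the nodal set}
Taking real parts in Lemma \ref{lem:four} leaves the force $-\Gamma\Im Z$. We now replace it by a force supported where $\Re Z$ is small.

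Let $\rho_0=m\nu^{-3}$. For $\mathsf z\in\C$ put
\[
\delta(\mathsf z)=\big(\nu^{-4}|\mathsf z|^2+\rho_0^2\big)^{1/2}.
\]
Take an even cutoff $0\le\psi\in C_c^\infty(-1,1)$, equal to $1$ on $[-\frac12,\frac12]$, and define
\[
\Psi(\mathsf z)=\frac{\Im\mathsf z}{h(|\mathsf z|)}\,\psi\Big(\frac{\Re\mathsf z}{\delta(\mathsf z)}\Big),\qquad
h(t)=\frac1\pi\int_0^{2\pi}\psi\Big(\frac{t\cos\omega}{\delta(t)}\Big)\sin^2\omega\,d\omega .
\]
The last integrand is supported on a set of $\omega$ of measure $\asymp\min(1,\delta(t)/t)$, and
\[
h(t)\asymp\min(1,\delta(t)/t)\gtrsim\nu^{-2}.
\]
Also $h(t)=1$ for $t\le\rho_0/2$. The derivatives of order $r$ of $\psi(\Re\mathsf z/\delta(\mathsf z))$ are $O(\rho_0^{-r})$. By the support property, $|h^{(r)}|\lesssim h\rho_0^{-r}$. So $\Psi$ is smooth, and
\begin{equation}\label{Psi}
|\partial^\alpha\Psi(\mathsf z)|\lesssim\nu^2(|\mathsf z|+\rho_0)\rho_0^{-|\alpha|},\qquad\int_0^{2\pi}\Psi(te^{i\omega})^2d\omega\lesssim\nu^2t^2 .
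\end{equation}
The function $\Psi$ is odd under $\mathsf z\mapsto-\mathsf z$ and under $\mathsf z\mapsto\overline{\mathsf z}$. By the choice of $h$, the first harmonic of $\omega\mapsto\Psi(te^{i\omega})$ is $t\sin\omega$. Consequently,
\begin{equation}\label{harm}
\omega\mapsto\Psi(e^{i\omega}\mathsf z)-\Im(e^{i\omega}\mathsf z)\quad\text{contains only harmonics $e^{ij\omega}$ with $|j|\geq3$.}
\end{equation}
We take
\[
g_2=-\Gamma\Psi(Z),\qquad K_2=\{4\tau\le x\le5\tau,\ |\Re Z|\le\delta(Z)\}.
\]

\begin{lem}\label{lem:nodal}
We have $\|g_2\|^2\lessapprox\nu^4$ and $\|\Re Z\|^2_{L^2(\Omega_2)}\lessapprox m^2\nu^{-6}$. Moreover there is a real $v\in H^2$, supported in $\{3\tau<x<6\tau\}$, such that
\[
\cL v=g_2+\Gamma\Im Z+O_{L^2}(\nu^{-\infty}),\qquad\|v\|\lessapprox m\nu^{-3}.
\]
\end{lem}

\begin{proof}
Write $Z=e^{i\lambda y}\mathsf W$. The function $\mathsf W$ is a trigonometric polynomial in $y$ of degree at most $2\nu q\varrho^{-2}$, with $|\mathsf W|\lessapprox m$ and $|\nabla\mathsf W|\lessapprox\xi m$.

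\emph{Separation of scales.} Let $G(x,y,\omega)$ be one of the functions
\[
\Gamma^2\Psi(\mathsf z)^2,\qquad(\Re\mathsf z)^2\,\psi\Big(\frac{\Re\mathsf z}{8\delta(\mathsf z)}\Big),\qquad-\Gamma\big(\Psi(\mathsf z)-\Im\mathsf z\big),\qquad\text{with }\mathsf z=e^{i\omega}\mathsf W(x,y).
\]
By \eqref{Psi}, each derivative in $y$ costs at most a factor
\[
\nu^{C\eta}\,\nu q\cdot\frac m{\rho_0}=\nu^{4+C\eta}q\le\lambda\nu^{-1/2},
\]
since $\lambda=2\nu^5q$. Two derivatives in $\omega$ cost a fixed power of $\nu$. The Fourier coefficients of $G$ in $(y,\omega)$ therefore satisfy
\[
|\widehat G(x,n,j)|\le C_r\,\nu^C\langle j\rangle^{-2}\big(\lambda\nu^{-1/2}/|n|\big)^r
\]
for all $r$ and $n\ne0$, with $C$ independent of $r$. Thus
\begin{equation}\label{twoscale}
G(x,y,\lambda y)=\sum_{j\in\Z}\ \sum_{|n|<\lambda/2}\widehat G(x,n,j)\,e^{i(n+j\lambda)y}+O(\nu^{-\infty}).
\end{equation}
In particular, up to $O(\nu^{-\infty})$, the mean of $G(x,y,\lambda y)$ in $y$ is the mean of $G$ in $(y,\omega)$.

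\emph{The two norms.} With the first choice of $G$, \eqref{Psi} gives $\|g_2\|^2\lessapprox\xi^2\nu^2m^2=\nu^4$.

Next take a point within $d_2$ of a point of $K_2$, and call $Z^*$ and $Z$ the values at these two points. Since $\lambda d_2=\nu^{-2}$ and $\xi md_2=\rho_0/\nu$,
\[
|Z^*-Z|\le\nu^{-2}|Z|+\rho_0\le2\delta(Z).
\]
The function $\delta$ is $\nu^{-2}$-Lipschitz, so $|\Re Z^*|\le3\delta(Z)\le4\delta(Z^*)$. Hence $\psi(\Re Z/8\delta(Z))=1$ on $\Omega_2$. For the second choice of $G$, the mean in $\omega$ at $|\mathsf W|=t$ is
\[
\lesssim\delta(t)^2\min(1,\delta(t)/t)\lesssim\nu^{-6}t^2+\rho_0^2 .
\]
This proves the bound on $\|\Re Z\|_{L^2(\Omega_2)}$.

\emph{The correction.} For the third choice, $G(x,y,\lambda y)=g_2+\Gamma\Im Z$. By \eqref{harm} and \eqref{twoscale}, this function equals, up to $O(\nu^{-\infty})$, a real function $g'$ whose frequencies in $y$ have modulus at least $2\lambda$. The function $g'$ is supported in $\{4\tau\le x\le5\tau\}$, and $\|g'\|\lessapprox\nu^2$. On a mode $e^{iny}$ with $|n|\geq2\lambda$, the operator $\cL$ is $\partial_x^2-c_n^2$ with $c_n\geq|n|/2\geq\lambda$. Inverting it on $\R$, we get a real solution of $\cL v'=g'$ with $\|v'\|\le\lambda^{-2}\|g'\|\lessapprox m\nu^{-3}$. The Green's functions decay like $e^{-c_n|x|}$. So $v'$ and $\partial_xv'$ are $O_{L^2}(\nu^{-\infty})$ at any fixed distance from $[4\tau,5\tau]$. Multiply $v'$ by a cutoff supported in $(3\tau,6\tau)$ and equal to $1$ near $[4\tau,5\tau]$ to obtain $v$.
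\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Extend $U_1$, $v$, $g_2$ and $K_2$ evenly in $x$, and set
\[
u=\Re(\chi U+U_1)+v.
\]
This function is supported in $\{|x|<6\tau\}$, so it defines an element of $H^2(\T^2)$. By \eqref{U} and Lemmas \ref{lem:four} and \ref{lem:nodal},
\[
\cL u=g_1+g_2+O_{L^2}(\xi^{-1}),\qquad\|u-W_0\cos\lambda y\|\lessapprox m.
\]
In particular $\|u\|\asymp1$.

On $\Omega_1$ we have $u=\Re U$. By \eqref{g1} and \eqref{U},
\[
\frac{\|g_1\|^2}{\kappa_1}\lessapprox\frac\nu{m\xi^2}=\frac1\xi,\qquad\kappa_1\|u\|_{L^2(\Omega_1)}^2\lessapprox\frac{\xi^2}\nu\cdot\frac m{\xi^2}=\frac1\xi .
\]
On $\Omega_2\cap\{x>0\}$ we have $u=\chi\Re Z+\Re U_1+v+O(\nu^{-\infty})$. By Lemmas \ref{lem:four} and \ref{lem:nodal},
\[
\frac{\|g_2\|^2}{\kappa_2}\lessapprox\frac1\xi,\qquad\kappa_2\|u\|^2_{L^2(\Omega_2)}\lessapprox\xi\nu^4\cdot m^2\nu^{-6}=\frac1\xi .
\]
This proves \eqref{blockest}.
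\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

The forces $g_i$ are large, and they are not equal to $ikau$. The following standard property of dissipative operators shows that this does not matter.

\begin{lem}\label{lem:diss}
Suppose that $P_k$ is invertible and $P_ku=\sqrt{ka}\,h+f$. Then
\[
\|u\|\le\|P_k^{-1}\|^{1/2}\|h\|+\|P_k^{-1}\|\,\|f\|.
\]
\end{lem}

\begin{proof}
If $P_k^*v=\varphi$, then $\|\sqrt{ka}\,v\|^2=|\Im\langle\varphi,v\rangle|\le\|P_k^{-1}\|\,\|\varphi\|^2$. Taking adjoints gives $\|P_k^{-1}\sqrt{ka}\|\le\|P_k^{-1}\|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}(c)]
Let $I_1,I_2,\dots$ be pairwise disjoint open intervals in $(0,\pi)$, and let $\eta_j\to0$. After a translation in $x$, apply Proposition \ref{prop:block} in $I_j\times\T$ with $\eta=\eta_j$. Choose $\nu=\nu_j\to\infty$ so large that all constants depending on $I_j$ and $\eta_j$ are at most $\nu_j^{\eta_j}$.

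\emph{The damping.} Fix $j$. For $i=1,2$, mollify the indicator function of the $d_i/2$-neighborhood of $K_i$ at scale $d_i/4$, and multiply the result by $d_i$. Let $\phi_j$ be the sum of these two functions. Then $\phi_j$ is smooth and supported in $\Omega_1\cup\Omega_2$. It equals $d_i$ on $K_i$. On $\Omega_i$ it satisfies
\[
0\le\phi_j\le d_i,\qquad|\partial^\alpha\phi_j|\le C_\alpha d_i^{1-|\alpha|},
\]
with absolute constants $C_\alpha$. Let $\phi_0(x)\geq0$ be smooth, nonzero and supported in $(-\pi,0)$. Put
\[
\phi=\sum_{j\geq0}\phi_j,\qquad a=\phi^\beta,
\]
and view $a$ as a function on $\T^d$.

The $\phi_j$ are uniformly Lipschitz and have disjoint supports. So $\phi=\sup_j\phi_j$ is Lipschitz, $a\in\mathcal V^\beta$, and $a$ is bounded below on a slab. On $\{\phi>0\}$ we have $|\partial^\alpha\phi|\le C_\alpha\phi^{1-|\alpha|}$ for $|\alpha|\geq1$, and hence $|\partial^\alpha a|\le C_\alpha\phi^{\beta-|\alpha|}$. Since $\phi\le C\dist(\cdot,\{\phi=0\})$, induction on $|\alpha|<\beta$ shows that $\partial^\alpha a$ exists everywhere, is continuous, and vanishes on $\{\phi=0\}$. This proves the regularity statement and \eqref{DBC}.

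\emph{The quasimodes.} Fix $j$ again and set
\[
k'=\big\lceil\xi^{\beta+2}/\nu\big\rceil,\qquad k=\big(k'^2+\lambda^2+\mu_0\big)^{1/2},\qquad\widetilde u=e^{ik'z_3}u(x,y).
\]
By \eqref{param}, $\lambda\le k'$ and
\[
k\asymp\xi^{\beta+2}/\nu\asymp\xi^{\beta_*+2},\qquad kd_1^\beta\asymp\varrho^\beta\kappa_1,\qquad kd_2^\beta\asymp\xi^2\nu^{-4\beta-1}\asymp\kappa_2 .
\]
The last relation is the reason for the exponent chosen in the definition of $q$.

On $\supp u$ we have $a=\phi_j^\beta$. Therefore
\[
P_k\widetilde u=e^{ik'z_3}\big(\sqrt{ka}\,h-f\big),\qquad h=i\sqrt{ka}\,u-\sum_{i=1,2}(kd_i^\beta)^{-1/2}g_i .
\]
By \eqref{blockest},
\[
\|h\|^2\lesssim\sum_{i=1,2}\Big(kd_i^\beta\|u\|^2_{L^2(\Omega_i)}+(kd_i^\beta)^{-1}\|g_i\|^2\Big)\lessapprox\xi^{-1},\qquad\|f\|\lesssim\xi^{-1}.
\]
Since $\|\widetilde u\|\asymp1$, Lemma \ref{lem:diss} gives $\|P_k^{-1}\|\geq\xi\nu^{-C\eta_j}$, with $C$ independent of $j$. Denote by $k_j$ the frequency just constructed. As $\eta_j\to0$, we conclude that
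\[
\|P_{k_j}^{-1}\|\geq k_j^{\frac1{\beta_*+2}-o(1)} .
\]
This completes the proof of Theorem \ref{thm:res}, and with it the proofs of Theorems \ref{thm:upper} and \ref{thm:lower}.
\end{proof}

\end{document}
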